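\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\se}{\mathbb{E}}
\newcommand{\hp}{\hat{\mathbb{P}}}
\newcommand{\he}{\hat{\mathbb{E}}}
\newcommand{\si}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Monotone Markov processes conditioned to stay positive,\\
and arcsine laws without translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the basic constructions of fluctuation theory from L\'evy processes to all stochastically monotone Feller processes on the line with atomless marginals. Such a process and its Siegmund dual satisfy a Wiener--Hopf factorization at every level. We deduce that, if the process can reach arbitrarily high levels, it can be conditioned to stay positive, and that the conditioned process and its meanders can be started at the boundary. No densities, moments or estimates on the jumps are needed. When the process is its own dual, L\'evy's arcsine laws for the occupation time and for the time of the minimum hold exactly, at every time and from every starting point, although the dynamics may vary in space. The discrete counterpart is a non-commutative version of Sparre Andersen's theorem: of the $2^nn!$ ways of applying $n$ increasing bijections or their inverses in some order, exactly $(2n-1)!!$ keep a generic point above its initial position.

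\medskip\noindent
\emph{Keywords:} arcsine law; conditioning to stay positive; Siegmund duality; Sparre Andersen's theorem; Wiener--Hopf factorization.
\end{abstract}

\section{Introduction and statement of the results}

Throughout, $X=(X_t)_{t\ge0}$ is the coordinate process on the space of real c\`adl\`ag paths, $(\F_t)$ is its filtration, and $(\p_x,x\in\re)$ are the laws of a conservative Feller process on $\re$. We write $e_q$ for an exponential time of rate $q$, independent of $X$, and we set
\[
\sigma=\inf\{t\ge0:X_t\le0\},\qquad f_q(x)=\p_x(\sigma>e_q)\quad\text{for }x,q>0.
\]

When $X$ is a L\'evy process, its behaviour on the event $\{\sigma>t\}$ is well understood. Chaumont and Doney \cite{CD05,CD10} construct the process conditioned to stay positive and its meanders, and start them at $0$. Uribe Bravo \cite{UB} builds on this to obtain normalized excursions and to extend the theorems of Denisov and Vervaat. This theory rests on the Wiener--Hopf factorization, on time reversal and on cyclic shifts of the increments, all of which use invariance under translations. Our purpose is to show that the factorization, the conditioning and the arcsine laws do not need this invariance. It is enough that the process preserve the order of the line. We make two assumptions.
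\begin{itemize}
\item[(M)] For all $t>0$ and $y\in\re$, the function $x\mapsto\p_x(X_t>y)$ is nondecreasing.
\item[(A)] For all $t>0$ and $x,y\in\re$, we have $\p_x(X_t=y)=0$.
\end{itemize}
Hypothesis (M) is stochastic monotonicity. It holds for L\'evy processes, for diffusions, for L\'evy-driven Ornstein--Uhlenbeck processes, and for any stochastic differential equation with jumps that obeys a comparison theorem. Kolokoltsov \cite{Ko} gives conditions on the generator. Hypothesis (A) is much weaker than the existence of densities.

Under (M) and (A) there is a second family $(\hp_y,y\in\re)$ with the same properties, the dual of Siegmund \cite{Si}, determined by
\begin{equation}\label{dual}
\p_x(X_t<y)=\hp_y(X_t>x).
\end{equation}
Objects attached to the dual carry a hat. The dual of a L\'evy process is its negative. Our first result is the factorization.

\begin{theorem}\label{WH}
Assume \textup{(M)} and \textup{(A)}. For all $q,x,y>0$,
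\begin{equation}\label{fact}
\p_x(X_{e_q}<y,\ \sigma>e_q)+\hp_y(X_{e_q}<x,\ \sigma>e_q)=f_q(x)\,\hat f_q(y).
\end{equation}
If $B_t=\int_0^t\si_{X_s<0}\,\dd s$, then for all $q,\beta>0$,
\begin{equation}\label{occ}
\se_0\big(e^{-\beta B_{e_q}}\big)\,\he_0\big(e^{-\beta B_{e_q}}\big)=\frac{q}{q+\beta}.
\end{equation}
\end{theorem}

The hypotheses are unchanged by a shift of the state space, so the theorem holds with any level in place of $0$. Monotonicity is also necessary: if two Feller families satisfying (A) obey \eqref{fact} at every level, then sending the level to $-\infty$ gives \eqref{dual}, and hence (M).

For L\'evy processes, \eqref{fact} is a form of the factorization of the killed resolvent \cite[Chapter VI]{Be}. In general it refines the relation between absorption of a monotone process and reflection of its dual, found by Siegmund \cite{Si} and developed by Asmussen and Sigman \cite{AS}. Identity \eqref{occ} has the following meaning. Let $U$ be uniform on $(0,t)$, and run the process and its dual independently from $0$, for times $U$ and $t-U$. Then the total time spent below $0$ is uniform on $(0,t)$. This is a counterpart of the uniform law for L\'evy bridges of Fitzsimmons and Getoor \cite{FG} and Knight \cite{Kn}.

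We next define the exponent which replaces that of the ladder time process.

\begin{theorem}\label{ladder}
Under \textup{(M)} and \textup{(A)}, the limit $\kappa(q)=\lim_{x\downarrow0}f_q(x)/f_1(x)$ exists for every $q>0$. It is a Bernstein function, and
\[
\kappa(q)\,\hat\kappa(q)=q.
\]
\end{theorem}

For L\'evy processes this is the temporal Wiener--Hopf factorization \cite[Chapter VI]{Be}. For diffusions it is the relation between a Krein string and its dual \cite{KW}.

To condition the process to stay positive, we must exclude examples like the negative of a subordinator. We do so by assuming:
\begin{itemize}
\item[(U)] For every $y>0$ there is $t>0$ such that $\p_0(X_t>y)>0$.
\end{itemize}

\begin{theorem}\label{cond}
Assume \textup{(M)}, \textup{(A)} and \textup{(U)}.
\begin{enumerate}
\item The limit $h(x)=\lim_{q\downarrow0}f_q(x)/\kappa(q)$ is finite, positive, continuous and nondecreasing on $(0,\infty)$. It is excessive for the process killed at $\sigma$, and it is invariant if and only if $\se_x(\sigma)=\infty$ for one, and then every, $x>0$. The Doob transform $\p_x^\uparrow$, with lifetime $\zeta$, satisfies for $\Lambda\in\F_t$
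\[
\p^\uparrow_x(\Lambda,t<\zeta):=\frac{\se_x\big(h(X_t);\Lambda,\sigma>t\big)}{h(x)}=\lim_{q\downarrow0}\p_x(\Lambda,t<e_q\mid\sigma>e_q).
\]
\item Let $0<\eps<t$. As $x\downarrow0$, the ratio $\p_x(\sigma>t)/h(x)$ has a limit in $(0,\infty)$, and the laws of $(X_s,\eps\le s\le t)$ under $\p_x(\,\cdot\mid\sigma>t)$ and under $\p_x^\uparrow(\,\cdot\,,t<\zeta)$ converge weakly in the Skorohod topology.
\item If $\hat f_1(0+)=0$, these laws also converge for $\eps=0$, and the limits start at $0$.
\end{enumerate}
\end{theorem}

The condition in part 3 holds whenever $0$ is regular for $(-\infty,0)$ for the dual, by the Feller property. Since $\hp_0(X_t<0)=\p_0(X_t>0)$, Blumenthal's law shows that $\limsup_{t\downarrow0}\p_0(X_t>0)>0$ is sufficient. Some condition is needed, because already for L\'evy processes the limit may leave $0$ by a jump.

For L\'evy processes, Theorem \ref{cond} is due to Chaumont and Doney \cite{CD05,CD10}. Without translation invariance, boundary estimates for jump processes are usually obtained from densities and comparability assumptions on the jump kernel, as in Bogdan, Kumagai and Kwa\'snicki \cite{BKK}, and fluctuation identities from the absence of jumps in one direction, as in Loeffen, Patie and Wang \cite{LPW}. Here the jumps may be two-sided and singular. One consequence is that the persistence exponents of a process and its dual add up to one.

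\begin{corollary}\label{exponents}
Assume \textup{(M)} and \textup{(A)}, and that both families satisfy \textup{(U)}. Let $\theta\in(0,1)$ and $x,y>0$. Then $\p_x(\sigma>t)$ is regularly varying at infinity with index $-\theta$ if and only if $\hp_y(\sigma>t)$ is regularly varying with index $\theta-1$. In that case
\[
\lim_{t\to\infty}t\,\p_x(\sigma>t)\,\hp_y(\sigma>t)=\frac{\sin\pi\theta}{\pi}\,h(x)\hat h(y).
\]
\end{corollary}

We now turn to processes that coincide with their duals.
\begin{itemize}
\item[(S)] For all $t>0$ and $x,y\in\re$, we have $\p_x(X_t<y)=\p_y(X_t>x)$.
\end{itemize}
Note that (S) implies (M).

\begin{theorem}\label{arcsine}
Assume \textup{(S)} and \textup{(A)}.
\begin{enumerate}
\item For all $x\in\re$, $t>0$ and $u\in[0,1]$,
\[
\p_x\Big(\frac1t\int_0^t\si_{X_s>x}\,\dd s\le u\Big)=\frac2\pi\arcsin\sqrt u.
\]
\item For all $x\in\re$ and $t>0$, there is $\p_x$-almost surely a unique $\rho_t\in[0,t]$ such that $X_{\rho_t}\wedge X_{\rho_t-}=\inf_{s\le t}X_s$. The process $(\rho_t,t>0)$ has the same finite-dimensional distributions as for Brownian motion. In particular, $\rho_t/t$ has the arcsine law. The same holds for the supremum.
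\item All conclusions of Theorem \ref{cond} hold, and $\kappa(q)=\sqrt q$. Moreover,
\[
\p_x(\sigma>t)\sim\frac{h(x)}{\sqrt{\pi t}},
\]
both as $x\downarrow0$ with $t$ fixed and as $t\to\infty$ with $x>0$ fixed.
\end{enumerate}
\end{theorem}

The arcsine laws are due to L\'evy \cite{Le} for Brownian motion, and are classical for symmetric L\'evy processes \cite[Chapter VI]{Be}. Hypothesis (S) describes a much larger class. It holds whenever $X_t$ under $\p_x$ has the law of $F_t(x)$, where $F_t$ is a random increasing homeomorphism of $\re$ with the same law as its inverse. Here are three examples.
\begin{enumerate}
\item[(a)] Let $F$ be any random increasing homeomorphism with the same law as $F^{-1}$. Run a Brownian motion, and apply an independent copy of $F$ to its position at each time of a Poisson process. For instance, the position may be replaced by its cube or its cube root with equal probabilities.
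\item[(b)] Let $\xi$ and $\eta$ be independent symmetric L\'evy processes, with $\eta$ having atomless marginals, and let $F_t(x)=e^{\xi_t}\big(x+\int_0^te^{-\xi_{s-}}\dd\eta_s\big)$. Time reversal and symmetry show that $F_t$ and $F_t^{-1}$ have the same law. Thus the time spent above $0$ by the exponential functional $\int_0^\cdot e^{-\xi_{s-}}\dd\eta_s$ has the arcsine law.
\item[(c)] Consider a Marcus equation $\dd X=\sum_{i\le m}V_i(X)\diamond\dd L^i$, where the $V_i$ and their derivatives are smooth and bounded, and $L$ is a symmetric L\'evy process in $\re^m$. The inverse flow solves the same equation driven by the reversed noise \cite{Ku}. Hence Theorem \ref{arcsine} applies as soon as the marginals are atomless.
\end{enumerate}

Finally, we state the combinatorial fact behind Theorem \ref{arcsine}. Let $g_1,\dots,g_n$ be increasing bijections of a totally ordered set. A \emph{signed ordering} is a choice of a permutation $\pi$ and of signs $\epsilon_1,\dots,\epsilon_n$. Its \emph{orbit} from $x$ is given by $x_0=x$ and $x_k=g_{\pi(k)}^{\epsilon_k}(x_{k-1})$. We call $x$ \emph{generic} if each of the $2^nn!$ orbits consists of $n+1$ distinct points. Set
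\[
u_n=4^{-n}\binom{2n}{n},\qquad a_n(j)=u_ju_{n-j}\ \text{ for }0\le j\le n,\qquad a_n(j)=0\ \text{ otherwise}.
\]

\begin{theorem}\label{count}
Let $x$ be generic and $0\le k\le n$. The proportion of signed orderings for which exactly $i$ of the points $x_0,\dots,x_{k-1}$ and exactly $j$ of the points $x_{k+1},\dots,x_n$ lie above $x_k$ is $a_k(i)\,a_{n-k}(j)$. In particular, exactly $(2n-1)!!$ signed orderings satisfy $x_1,\dots,x_n>x$.
\end{theorem}

For translations of $\re$, this is the theorem of Sparre Andersen \cite{SA}. Theorem \ref{count} shows that commutativity plays no role in it, so that it holds, for example, in every left-orderable group. Two earlier works are close to Theorems \ref{arcsine} and \ref{count}. Alsmeyer, Bostan, Raschel and Simon \cite[Theorem 3]{ABRS} prove that the persistence probabilities of autoregressive chains with symmetric continuous innovations and coefficient $\theta>0$ satisfy $\sum_kp_k(\theta)p_{n-k}(1/\theta)=1$. This is the instance of our Lemma \ref{rank} for affine maps of a fixed slope. Deroin, Kleptsyn, Navas and Parwani \cite{DKNP} prove oscillation and recurrence for symmetric random walks on the group of increasing homeomorphisms, using that such a walk is at or above its starting point with probability at least $1/2$. As far as we know, the exact laws above are new.

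We do not extend the bridges or the Vervaat theorem of \cite{UB} to monotone processes. Their proofs use the additive structure of the line in ways that we have not replaced.

The rest of the paper has five sections. Section \ref{sec:dual} constructs the dual and collects properties of the killed process. Section \ref{sec:WH} proves Theorem \ref{WH} and the existence of $\kappa$. Section \ref{sec:cond} treats the conditioned process and its meanders. Theorem \ref{count} is proved in Section \ref{sec:SA}, and Theorem \ref{arcsine} in Section \ref{sec:arcsine}.

\section{Monotone processes and their duals}\label{sec:dual}

We assume (M) and (A) until the end of Section \ref{sec:cond}. Recall that a Feller process is strong Markov and quasi-left-continuous, has no fixed time of discontinuity, and has a law on Skorohod space which depends continuously on its initial distribution \cite[Chapters 19 and 25]{Ka}. The next lemma is a version of Siegmund's theorem \cite{Si}.

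\begin{lemma}\label{dualexists}
There is a unique conservative Feller family satisfying \eqref{dual}. It satisfies \textup{(M)} and \textup{(A)}, and its dual is $(\p_x)$.
\end{lemma}

\begin{proof}
Let $H_t(x,y)=\p_x(X_t>y)$. By (A) and the Feller property, $H_t$ is continuous in each variable. For $x>0$ and $K>|y|$,
\[
1-H_t(x,y)\le\p_x(|X_t|\le K)+\p_0(X_t<-K).
\]
Hence $H_t(x,y)\to1$ as $x\to\infty$. Similarly, $H_t(x,y)\to0$ as $x\to-\infty$. Thus $H_t(\cdot,y)$ is the distribution function of an atomless law $\hat P_t(y,\cdot)$. If $P_t$ is the semigroup of $(\p_x)$, Fubini's theorem gives
\[
\int\hat P_s(y,\dd z)\,H_t(x,z)=\int P_t(x,\dd v)\,H_s(v,y)=H_{s+t}(x,y),
\]
so $\hat P_t$ is a semigroup. Since $H_t(x,\cdot)$ is continuous and decreases from $1$ to $0$, the kernel $\hat P_t$ is monotone and preserves $C_0(\re)$. Finally, $H_t(x,y)\to\si_{x>y}$ as $t\downarrow0$ for $x\ne y$, so $\hat P_t$ is Feller. By (A), relation \eqref{dual} is symmetric in the two families.
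\end{proof}

Consequently, everything proved from (M) and (A) applies to the dual as well. Let
\[
\tau_a=\inf\{t\ge0:X_t<a\},\qquad Q_tg(x)=\se_x\big(g(X_t);\sigma>t\big)\quad\text{for }x>0.
\]

\begin{lemma}\label{killed}
Let $x,t,q>0$.
\begin{enumerate}
\item Under $\p_x$, we have $\tau_a\uparrow\sigma$ as $a\downarrow0$. Also $\{\sigma>t\}=\{\inf_{s\le t}X_s>0\}$ almost surely, and $\p_x(\sigma=t)=0$.
\item If $g\ge0$ is bounded, continuous and nondecreasing, then $Q_tg(x)$ is nondecreasing in $x$ and jointly continuous on $(0,\infty)^2$.
\item The function $f_q$ is positive, continuous and nondecreasing, with limit $1$ at infinity. Moreover, $f_q$ increases with $q$, and $f_q/q$ decreases with $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The times $\tau_a$ increase to some $T\le\sigma$. On $\{T<\infty\}$, quasi-left-continuity gives $X_T=\lim X_{\tau_a}\le0$. So $T=\sigma$, and the second claim follows. On $\{\sigma=t\}$ we have $X_t\le0\le X_{t-}$, hence $X_t=0$ almost surely. This has probability zero by (A).

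2. By (M) and the Markov property, the finite-dimensional distributions are stochastically increasing in $x$. Approximating the infimum along grids, we see that $\se_x(g(X_t);\inf_{s\le t}X_s\ge a)$ is nondecreasing in $x$. Let $a\downarrow0$ to get the same for $Q_tg$.

For $\delta<t$, extend $\psi=Q_{t-\delta}g$ by $0$ on $(-\infty,0]$. Being monotone, $\psi$ has countably many discontinuities. Hence $P_\delta\psi$ is continuous, by (A). For $x\ge a>0$,
\[
|Q_tg(x)-P_\delta\psi(x)|\le\|g\|_\infty\,\p_a(\sigma\le\delta),
\]
which vanishes as $\delta\downarrow0$. So $Q_tg$ is continuous in $x$. It is continuous in $t$ by part 1. Separate continuity and monotonicity in $x$ give joint continuity.

3. Since $f_q(x)=q\int_0^\infty e^{-qt}\p_x(\sigma>t)\,\dd t=1-\se_x(e^{-q\sigma})$, only the limit at infinity needs proof. Choose $K$ with $\p_0(X_s\le K)\ge1/2$ for all $s\le t$. The strong Markov property and (M) give $\p_x(\sigma\le t)\le2\p_x(X_t\le K)$, which tends to $0$ as $x\to\infty$.
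\end{proof}

\section{An extension of the Wiener--Hopf factorization}\label{sec:WH}

\begin{proof}[Proof of Theorem \ref{WH}]
Fix $q,\beta>0$ and write $e=e_q$. We consider operators on bounded measurable functions of two variables $(x,y)$. The operators
\[
U^\beta g(x)=\se_x\int_0^\infty e^{-qt-\beta B_t}g(X_t)\,\dd t,\qquad U=U^0,\qquad c\,g(x)=\beta\si_{x<0}\,g(x)
\]
act on the first variable. Their analogues $\hat U^\beta$, $\hat U$ and $\hat c$ for the dual act on the second. Operators acting on different variables commute. The identity $1-e^{-\beta B_t}=\int_0^t\beta\si_{X_s<0}\,e^{-\beta B_s}\dd s$ and the Markov property give
\begin{equation}\label{FK}
U^\beta=(1-U^\beta c)\,U,\qquad \hat U^\beta=(1-\hat U^\beta\hat c)\,\hat U.
\end{equation}

Let $I(x,y)=\si_{x<y}$. Duality \eqref{dual} says that $UI=\hat UI$. Apply $(1-U^\beta c)(1-\hat U^\beta\hat c)$ to both sides. By \eqref{FK}, we get
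\[
U^\beta I-U^\beta\hat U^\beta\hat c\,I=\hat U^\beta I-U^\beta\hat U^\beta c\,I.
\]
Now $(c-\hat c)I=\beta\si_{x<0}\si_{y\ge0}$ is the product of a function of $x$ and a function of $y$. Multiplying by $q$ and using (A), we obtain for all real $x$ and $y$
\begin{equation}\label{master}
\he_y\big(e^{-\beta B_e};X_e>x\big)-\se_x\big(e^{-\beta B_e};X_e<y\big)=\frac\beta q\,\se_x\big(e^{-\beta B_e};X_e<0\big)\,\he_y\big(e^{-\beta B_e};X_e>0\big).
\end{equation}
Applying \eqref{FK} to the constant function $1$ gives, for both families,
\begin{equation}\label{const}
\frac\beta q\,\se_x\big(e^{-\beta B_e};X_e<0\big)=1-\se_x\big(e^{-\beta B_e}\big).
\end{equation}

To prove \eqref{occ}, let $\varphi$ and $\hat\varphi$ be the two factors on its left side. Let $a=\se_0(e^{-\beta B_e};X_e<0)$ and $b=\he_0(e^{-\beta B_e};X_e>0)$. Then \eqref{master} reads $b-a=\beta ab/q$. From \eqref{const} we get $\varphi=1-\beta a/q$ and $(q+\beta)\hat\varphi=q+\beta b$. Therefore
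\[
\frac{q+\beta}{q}\,\varphi\hat\varphi=\Big(1-\frac{\beta a}q\Big)\Big(1+\frac{\beta b}q\Big)=1.
\]

To prove \eqref{fact}, insert \eqref{const} in \eqref{master} and let $\beta\to\infty$. By right-continuity, $\{B_e=0\}=\{\tau_0>e\}$ almost surely. Thus
\[
\hp_y(X_e>x,\tau_0>e)-\p_x(X_e<y,\tau_0>e)=\big(1-\p_x(\tau_0>e)\big)\,\hp_y(\tau_0>e),
\]
which rearranges to \eqref{fact} with $\tau_0$ in place of $\sigma$. After a shift of the state space, the same holds with $\tau_a$ for $0<a<x\wedge y$. Let $a\downarrow0$ and use Lemma \ref{killed}.
\end{proof}

The factorization yields the following boundary estimate, on which the study of the conditioned process is based.

\begin{lemma}\label{key}
For $q,x,z>0$,
\begin{equation}\label{keybound}
\hp_z(X_{e_q}<x,\ \sigma>e_q)\le f_q(x)\,\hp_z(\tau_x<e_q<\sigma),
\end{equation}
and the last probability decreases to $0$ as $x\downarrow0$. Consequently,
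\begin{equation}\label{endpoint}
\lim_{x\downarrow0}\p_x(X_{e_q}<z\mid\sigma>e_q)=\hat f_q(z).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{fact}, we have $\hp_w(X_{e_q}<x,\sigma>e_q)\le f_q(x)\hat f_q(w)$ for every $w>0$. Apply the strong Markov property at $\tau_x$, together with the lack of memory of $e_q$. The left side of \eqref{keybound} is then at most
\[
f_q(x)\,\he_z\big(\hat f_q(X_{\tau_x});\ \tau_x<e_q\wedge\sigma\big)=f_q(x)\,\hp_z(\tau_x<e_q<\sigma).
\]
This probability decreases to $0$ because $\tau_x\uparrow\sigma$. For \eqref{endpoint}, take $y=z$ in \eqref{fact} and divide by $f_q(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ladder}]
Set $f_q(0)=f_q(0+)$, and let $\lambda_q$ be the law on $[0,\infty)$ with distribution function $f_q$. By Lemma \ref{killed}, its only possible atom is at $0$, and the presence of this atom does not depend on $q$. By \eqref{fact},
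\[
f_q(x)\hat f_q(y)\le\p_x(0<X_{e_q}<y)+\hp_y(0<X_{e_q}<x).
\]
Letting $x\downarrow0$ and then $y\downarrow0$ gives $f_q(0)\hat f_q(0)=0$. So $\lambda_p$ and $\hat\lambda_q$ have no common atom, for any $p,q>0$. Hence, if $J=\int f_p\,\dd\hat\lambda_q$, then $\int\hat f_q\,\dd\lambda_p=1-J$.

The resolvent equation for the killed process, applied to the constant $1$, can be written as
\[
\frac{f_p(x)}{f_q(x)}=\frac{p+(q-p)\,\se_x\big(f_p(X_{e_q})\mid\sigma>e_q\big)}{q}.
\]
By \eqref{endpoint}, the conditional expectation tends to $J$ as $x\downarrow0$. Thus $\kappa$ exists. It is positive and finite by Lemma \ref{killed}. Applying the same argument to the dual, we get
\[
\frac{\kappa(p)}{\kappa(q)}=\frac{p+(q-p)J}{q},\qquad
\frac{\hat\kappa(q)}{\hat\kappa(p)}=\frac{q+(p-q)(1-J)}{p}=\frac{p+(q-p)J}{p}.
\]
Hence $\kappa(q)\hat\kappa(q)/q$ is constant, and it equals $1$ at $q=1$. The Bernstein property is proved in \eqref{bern} below.
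\end{proof}

\section{Meanders and processes conditioned to stay positive}\label{sec:cond}

We first construct an entrance law. Let $d=\hat f_1(0+)$ and
\[
\nu^x_t=\frac{Q_t(x,\cdot)}{f_1(x)},\qquad h_q=\frac{f_q}{\kappa(q)},\qquad \hat h_q=\frac{\hat f_q}{\hat\kappa(q)}.
\]
We write $\nu(g)$ for the integral of $g$ with respect to a measure $\nu$.

\begin{lemma}\label{entrance}
For each $t>0$, the measure $\nu^x_t$ converges weakly as $x\downarrow0$ to a finite atomless measure $\nu_t$ on $(0,\infty)$. We have $\nu_{s+t}=\nu_sQ_t$, and for $q,z>0$,
\begin{equation}\label{renewal}
\hat h_q(z)=d+\int_0^\infty e^{-qs}\,\nu_s\big((0,z)\big)\,\dd s.
\end{equation}
Moreover, for $q\ge0$,
\begin{equation}\label{mq}
\lim_{x\downarrow0}\int_0^te^{-qs}\nu_s^x(1)\,\dd s=d+\int_0^te^{-qs}\nu_s(1)\,\dd s=:m_q(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $M_x(\dd s,\dd w)=e^{-s}\,\dd s\,\nu_s^x(\dd w)$. This is the law of $(e_1,X_{e_1})$ under $\p_x(\,\cdot\mid\sigma>e_1)$, and we regard it as a measure on $[0,\infty)^2$. By Lemma \ref{key} and the identity $\kappa(q)\hat\kappa(q)=q$, for all $q,z>0$,
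\begin{equation}\label{transform}
\int e^{(1-q)s}\si_{w<z}\,M_x(\dd s,\dd w)=\frac{\p_x(X_{e_q}<z,\sigma>e_q)}{q\,f_1(x)}\ \longrightarrow\ \frac{\kappa(q)\hat f_q(z)}{q}=\hat h_q(z).
\end{equation}
The $w$-marginals are tight by \eqref{endpoint}. For $q<1$ we have $\int e^{(1-q)s}\dd M_x=f_q(x)/(qf_1(x))\le1/q$. This gives tightness of the $s$-marginals, and uniform integrability of $e^{(1-q)s}$ for every $q>0$. So $M_x$ converges weakly to a law $M$, whose transform is the right side of \eqref{transform}.

By the definition of $\hat\kappa$, we have $\hat h_q(0+)=d$ for every $q$. Hence the restriction of $M$ to $\{w=0\}$ is $d\,\delta_{(0,0)}$. Since $e^{-s}Q_sf_1\le f_1$, we also have $M_x([0,\eps)\times(a,\infty))\le\eps/f_1(a)$ for $a>0$. So $M$ does not charge $\{0\}\times(0,\infty)$.

Fix $t>0$ and a continuous probability density $\phi$ with compact support in $(0,t)$. Let $g$ be as in part 2 of Lemma \ref{killed}. By the Markov property,
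\[
\nu^x_t(g)=\int\phi(s)\,e^{s}\,Q_{t-s}g(w)\,M_x(\dd s,\dd w).
\]
The integrand is bounded. It is continuous except possibly on a subset of $\{s>0,w=0\}$, which is $M$-null. Hence $\nu^x_t(g)\to\nu_t(g)$, where
\[
\nu_t=\int\phi(s)\,e^s\,Q_{t-s}(w,\cdot)\,M(\dd s,\dd w).
\]
This measure is finite and carried by $(0,\infty)$, and it is atomless by (A). The functions $g$ determine weak convergence. Since $Q_tg$ is bounded and continuous, the relation $\nu_{s+t}^x=\nu_s^xQ_t$ passes to the limit.

The mass $\nu_s^x(1)$ is nonincreasing in $s$, so dominated convergence identifies $M$ on $\{s>0\}$. We conclude that
\[
M=d\,\delta_{(0,0)}+e^{-s}\,\dd s\,\nu_s(\dd w).
\]
Both \eqref{renewal} and \eqref{mq} follow.
\end{proof}

Letting $z\to\infty$ in \eqref{renewal} gives
\begin{equation}\label{bern}
\frac{\kappa(q)}q=\frac1{\hat\kappa(q)}=d+\int_0^\infty e^{-qs}\,\nu_s(1)\,\dd s.
\end{equation}
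Since $\nu_s(1)$ is nonincreasing, $\kappa$ is a Bernstein function. This completes the proof of Theorem \ref{ladder}.

Apply \eqref{renewal} to the dual. It shows that $h_q$ increases, as $q\downarrow0$, to
\begin{equation}\label{hformula}
h(x)=f_1(0+)+\int_0^\infty\hat\nu_s\big((0,x)\big)\,\dd s.
\end{equation}
To control $h$, we use the potential operator $\hat G=\int_0^\infty\hat Q_t\,\dd t$ of the killed dual. Set $k_q(z)=1-\hat f_q(z)=\he_z(e^{-q\sigma})$. By the Markov property, $q\hat Gk_q(z)=\he_z(1-e^{-q\sigma};\sigma<\infty)$. Therefore
\begin{equation}\label{potential}
k_q+q\hat Gk_q\le1.
\end{equation}

\begin{lemma}\label{hlemma}
Under \textup{(U)}, the function $h$ is finite and continuous, and $h(x)/f_1(x)\to1$ as $x\downarrow0$. Furthermore, $\nu_t\ne0$ for every $t>0$.
\end{lemma}

\begin{proof}
By (U) and \eqref{dual}, we have $k_1(x)>0$ for every $x>0$. Let $\psi_x(z)=\hp_z(\tau_x<e_1<\sigma)$. The strong Markov property at $\tau_x$ and the monotonicity of $k_1$ give $k_1(z)\ge\psi_x(z)\,k_1(x)$. Hence, by \eqref{potential},
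\[
\Psi_x:=\psi_x+\hat G\psi_x\le 1/k_1(x).
\]
Since $\psi_x\downarrow0$ as $x\downarrow0$, dominated convergence shows that $\Psi_x\downarrow0$ pointwise.

Let $\hat G_1=\int_0^\infty e^{-t}\hat Q_t\,\dd t$. Bound \eqref{keybound} says that $\hat G_1\si_{(0,x)}\le f_1(x)\psi_x$. The resolvent equation $\hat G=\hat G_1+\hat G\hat G_1$ then gives $\hat G\si_{(0,x)}\le f_1(x)\Psi_x$. The measure $\mu=\int_0^\infty e^{-s}\hat\nu_s\,\dd s$ has mass at most $1$, and $\mu\hat G=\int_0^\infty(1-e^{-s})\hat\nu_s\,\dd s$. As $h_1=f_1$, we obtain
\[
0\le h(x)-f_1(x)=\mu\big(\hat G\si_{(0,x)}\big)\le f_1(x)\,\mu(\Psi_x).
\]
Thus $h$ is finite, and $h(x)/f_1(x)\to1$ by dominated convergence. Continuity follows from \eqref{hformula}, since the $\hat\nu_s$ are atomless.

Finally, $d<1$. So \eqref{bern} at $q=1$ shows that $\nu_s\ne0$ for some $s>0$. Then $\p_x(\sigma>s)>0$ for all small $x$, and by monotonicity for all $x>0$. By the Markov property, $\p_x(\sigma>t)>0$ for all $x,t>0$. Hence $\nu_t=\nu_sQ_{t-s}\ne0$ for $t>s$, while $\nu_t(1)\ge\nu_s(1)$ for $t\le s$.
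\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
1. The regularity of $h$ comes from \eqref{hformula} and Lemma \ref{hlemma}. For $\Lambda\in\F_t$,
\[
\p_x(\Lambda,t<e_q\mid\sigma>e_q)=\frac{e^{-qt}\,\se_x\big(h_q(X_t);\Lambda,\sigma>t\big)}{h_q(x)},
\]
and monotone convergence gives the stated limit. Splitting the event $\{\sigma>e_q\}$ according to whether $e_q\le t$, and dividing by $\kappa(q)$, we get
\begin{equation}\label{split}
h_q(x)=\hat\kappa(q)\int_0^te^{-qs}\,\p_x(\sigma>s)\,\dd s+e^{-qt}Q_th_q(x).
\end{equation}
Letting $q\downarrow0$ yields
\begin{equation}\label{split0}
h(x)=\hat\kappa(0+)\,\se_x(t\wedge\sigma)+Q_th(x).
\end{equation}
So $h$ is excessive, and it is invariant exactly when $\hat\kappa(0+)=0$. It remains to note that $\se_x(\sigma)=\lim_{q\downarrow0}f_q(x)/q=h(x)/\hat\kappa(0+)$.

2. By Lemmas \ref{entrance} and \ref{hlemma}, $\p_x(\sigma>t)/h(x)\to\nu_t(1)\in(0,\infty)$. Let $u=t-\eps$. Up to the factor $1/f_1(x)$, the law of $(X_{\eps+s},s\le u)$ under $\p_x(\,\cdot\,,\sigma>t)$ is the restriction of $\p_{\nu^x_\eps}$ to the set
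\[
O=\Big\{\inf_{s\le u}X_s>0\Big\}.
\]
This set is open in the Skorohod space on $[0,u]$. On that space, $\p_{\nu_\eps^x}\to\p_{\nu_\eps}$ weakly, by the Feller property. Also
\[
\p_{\nu_\eps^x}(O)=\nu_t^x(1)\to\nu_t(1)=\p_{\nu_\eps}(O).
\]
By the portmanteau theorem, the restrictions to $O$ converge weakly. This proves the assertion for $\p_x(\,\cdot\mid\sigma>t)$.

The measure $\p_x^\uparrow(\,\cdot\,,t<\zeta)$ is obtained from $\p_x(\,\cdot\,,\sigma>t)/f_1(x)$ by weighting with the continuous function $h(X_t)$, and multiplying by $f_1(x)/h(x)\to1$. It therefore suffices to show that $\nu^x_t(h)\to\nu_t(h)<\infty$. Divide \eqref{split} by $f_1(x)$ and let $x\downarrow0$. Since $h_q$ is bounded and continuous, \eqref{mq} gives
\[
1=\hat\kappa(q)\,m_q(t)+e^{-qt}\nu_t(h_q).
\]
Letting $q\downarrow0$, we find $\nu_t(h)=1-\hat\kappa(0+)m_0(t)$. On the other hand, dividing \eqref{split0} by $f_1(x)$ shows that $\nu_t^x(h)$ converges to this same number.

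3. Assume $d=0$. Then $\hat\kappa(q)\to\infty$ as $q\to\infty$, by \eqref{bern}. Fix $a>0$ and let $S=\inf\{s:X_s>a\}$. For large $q$, the process started anywhere in $[a,\infty)$ stays above $a/2$ until time $e_q$ with probability at least $1/2$. By the strong Markov property at $S$,
\[
\p_x(S\le1/q,\ S<\sigma)\le6\,\p_x(X_{e_q}>a/2,\ \sigma>e_q).
\]
Using \eqref{endpoint}, we deduce that
\[
\limsup_{x\downarrow0}\frac{\p_x(S\le1/q,\ S<\sigma)}{f_1(x)}\le6\,\kappa(q)\,k_q(a/2)=\frac{6\,q\,k_q(a/2)}{\hat\kappa(q)}.
\]
Since $k_q$ is nonincreasing, \eqref{potential} evaluated at $a/4$ gives
\[
q\,k_q(a/2)\,\hat G\si_{(0,a/2)}(a/4)\le1.
\]
The last factor is positive and does not depend on $q$. Hence $q\,k_q(a/2)$ is bounded, and
\begin{equation}\label{small}
\lim_{\eps\downarrow0}\ \limsup_{x\downarrow0}\ \p_x\Big(\sup_{s\le\eps}X_s>a\ \Big|\ \sigma>t\Big)=0.
\end{equation}

On $\{\sigma>t\}$, the uniform distance between the paths $(X_s,s\le t)$ and $(X_{s\vee\eps},s\le t)$ is at most $\sup_{s\le\eps}X_s$. The law of the second path converges, by part 2. Choose a complete metric for the Skorohod topology which is dominated by the uniform distance. By \eqref{small}, the laws of $(X_s,s\le t)$ under $\p_x(\,\cdot\mid\sigma>t)$ are Cauchy for the associated Prohorov metric as $x\downarrow0$. So they converge, and the limit starts at $0$. The passage to $\p^\uparrow_x$ is the same as in part 2.
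\end{proof}

\begin{proof}[Proof of Corollary \ref{exponents}]
As $q\downarrow0$,
\[
f_q(x)\hat f_q(y)/q=h_q(x)\hat h_q(y)\to h(x)\hat h(y).
\]
Let $\ell$ be slowly varying. By Karamata's theorem and the monotone density theorem \cite[Section 1.7]{BGT}, $\p_x(\sigma>t)\sim\ell(t)t^{-\theta}$ if and only if $f_q(x)\sim\Gamma(1-\theta)\ell(1/q)q^\theta$. By the limit above and the same theorems, this is equivalent to
\[
\hp_y(\sigma>t)\sim\frac{h(x)\hat h(y)\,t^{\theta-1}}{\Gamma(\theta)\Gamma(1-\theta)\,\ell(t)}.\qedhere
\]
\end{proof}

\section{An extension of Sparre Andersen's theorem}\label{sec:SA}

A classical approach to Sparre Andersen's theorem splits a random walk at the position of its maximum \cite[Chapter XII]{Fe}. For maps that do not commute, we compare instead the trajectories started from one point at different times. These cannot cross, which is also the idea behind the pathwise proof of Siegmund duality by Clifford and Sudbury \cite{CS}.

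\begin{lemma}\label{rank}
Let $\xi_1,\dots,\xi_n$ be nondecreasing maps of a totally ordered set into itself, and let $x$ be a point of this set. Write $\Phi_{j,k}=\xi_k\circ\dots\circ\xi_{j+1}$ for $0\le j<k\le n$, and
\[
r_k=\#\{j>k:\Phi_{k,j}(x)\ge x\}+\#\{i<k:\Phi_{i,k}(x)<x\}.
\]
Then $(r_0,\dots,r_n)$ is a permutation of $(0,\dots,n)$.
\end{lemma}

\begin{proof}
For $j<k$, say that $j$ beats $k$ if $\Phi_{j,k}(x)\ge x$, and that $k$ beats $j$ otherwise. Then $r_k$ is the number of indices beaten by $k$. Let $i<j<k$, so that $\Phi_{i,k}=\Phi_{j,k}\circ\Phi_{i,j}$. If $\Phi_{i,j}(x)$ and $\Phi_{j,k}(x)$ are both at least $x$, then so is $\Phi_{i,k}(x)$. If both are smaller than $x$, then so is $\Phi_{i,k}(x)$. The tournament thus has no cycle of length three. It is therefore a total order, and its scores are $0,\dots,n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Since $\sum_{m,j}a_m(j)s^mz^j=((1-s)(1-sz))^{-1/2}$, squaring gives
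\begin{equation}\label{conv}
\sum_{k=0}^m\sum_ia_k(i)\,a_{m-k}(r-i)=1\qquad\text{for }0\le r\le m.
\end{equation}
A point which is generic for a family of maps is generic for every subfamily. Moreover, the $k$th point of any of its orbits is generic for the maps not yet used.

We first show that, for any family of $m$ maps and any generic point, the number of points of the orbit above the starting point has law $a_m$ under a uniform signed ordering. Call this law $\alpha$. The claim is trivial for $m=0$, and we argue by induction.

Let $\xi_1,\dots,\xi_m$ be the maps in the order and with the signs chosen. We have $\Phi_{i,k}(x)<x$ if and only if $\xi_{i+1}^{-1}\circ\dots\circ\xi_k^{-1}(x)>x$. So $r_k$ is the sum of the numbers of points above $x$ in two orbits from $x$: that of $(\xi_{k+1},\dots,\xi_m)$ and that of $(\xi_k^{-1},\dots,\xi_1^{-1})$. Given the set of the first $k$ indices, these are independent uniform signed orderings of two complementary subfamilies. By Lemma \ref{rank}, exactly one $k$ has $r_k=r$. Taking expectations and using the induction hypothesis, we get
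\[
2\alpha(r)+\sum_{k=1}^{m-1}\sum_ia_k(i)\,a_{m-k}(r-i)=1.
\]
Comparison with \eqref{conv} shows that $\alpha=a_m$.

It follows that, given the first $k$ signed maps, the number of later points above $x_k$ has law $a_{m-k}$.

Next, let $\gamma$ be the law of the number of points among $x_0,\dots,x_{m-1}$ which lie above $x_m$. We show by induction that $\gamma=a_m$. The points of an orbit are distinct, so for $0\le r\le m$ exactly one $x_k$ has $r$ points of the orbit above it. By the preceding paragraph and the induction hypothesis,
\[
\gamma(r)+\sum_{k=0}^{m-1}\sum_ia_k(i)\,a_{m-k}(r-i)=1.
\]
Again \eqref{conv} gives $\gamma=a_m$.

Thus the number of earlier points above $x_k$ has law $a_k$. Conditionally on it, the number of later points above $x_k$ has law $a_{n-k}$. The last assertion of the theorem is the case $k=0$, $j=n$, since $2^nn!\,u_n=(2n-1)!!$.
\end{proof}

\section{An extension of L\'evy's arcsine laws}\label{sec:arcsine}

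We now assume (S) and (A), so that $\hp_x=\p_x$. We begin with the process observed along a grid.

\begin{lemma}\label{skeleton}
For all $x\in\re$, $\delta>0$ and $n\ge0$,
\[
\p_x(X_{j\delta}>x\text{ for }1\le j\le n)=u_n.
\]
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_n$ be independent and uniform on $(0,1)$. With $H_\delta$ as in the proof of Lemma \ref{dualexists}, define the nondecreasing maps
\[
\xi_k(v)=\sup\{w:H_\delta(v,w)\ge V_k\},\qquad\hat\xi_k(w)=\inf\{v:H_\delta(v,w)\ge V_k\}.
\]
By continuity of $H_\delta$ in each variable,
\[
\xi_k(v)\ge w\iff H_\delta(v,w)\ge V_k\iff\hat\xi_k(w)\le v.
\]
Hence $\xi_k(v)$ has law $P_\delta(v,\cdot)$, and $\hat\xi_k(w)$ has law $\hat P_\delta(w,\cdot)=P_\delta(w,\cdot)$. Iterating the equivalence, we see that $\Phi_{i,k}(x)<x$ if and only if $\hat\xi_{i+1}\circ\dots\circ\hat\xi_k(x)>x$.

Let $p_n$ be the probability in the statement. By independence and (A), the event $\{r_k=n\}$ has probability $p_kp_{n-k}$. Lemma \ref{rank} gives $\sum_{k=0}^np_kp_{n-k}=1$ for all $n$. Therefore $\sum_np_ns^n=(1-s)^{-1/2}$.
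\end{proof}

\begin{proof}[Proof of Theorem \ref{arcsine}]
1. After a shift of the state space, we may take $x=0$. By \eqref{occ},
\[
\int_0^\infty e^{-qt}\,\se_0\big(e^{-\beta B_t}\big)\,\dd t=\frac1{\sqrt{q(q+\beta)}}.
\]
The right side is the corresponding transform of $tA$, where $A$ has the arcsine law. Since $B_t$ is continuous in $t$, it follows that $B_t/t$ has the arcsine law for every $t$. By (A), the time spent above $0$ is $t-B_t$, and the arcsine law is symmetric about $1/2$.

2. Since $u_n\to0$, Lemma \ref{skeleton} shows that the process started at any $z$ enters $(-\infty,z)$ immediately. We claim that
\[
\p_w\Big(\inf_{s\le u}X_s=z\Big)=0\qquad\text{for }z\le w\text{ and }u>0.
\]
On this event, part 1 of Lemma \ref{killed} shows that the entrance time $T$ into $(-\infty,z]$ satisfies $T\le u$ and $X_T=z$. (If $z=w$, then $T=0$.) The case $T=u$ is excluded by (A). The case $T<u$ is excluded by the strong Markov property, because the process then goes below $z$ before time $u$. This proves the claim.

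By the Markov property at time $r$, the infima of $X$ over $[0,r]$ and over $[r,t]$ are almost surely different, for all rational $r\in(0,t)$. This gives the uniqueness of $\rho_t$.

Now consider the successive times at which the chain $(X_{j\delta},j\ge0)$ reaches a new minimum. Whatever the value of the current minimum, the number of steps until the next one exceeds $n$ with probability $u_n$, by Lemma \ref{skeleton}. By the Markov property, these times form a renewal process whose law does not depend on the family $(\p_x)$.

The last of these times in $[0,t]$ is the location $\rho_t^\delta$ of the minimum of $X$ on the grid. As $\delta=2^{-m}\to0$, the minimum on the grid converges almost surely to $\inf_{s\le t}X_s$. Hence every accumulation point of $\rho_t^\delta$ equals $\rho_t$. The law of $(\rho_{t_1},\dots,\rho_{t_k})$ is therefore the same for all families satisfying (S) and (A), and Brownian motion is one of them. The statement on the supremum follows by considering $-X$, which also satisfies (S) and (A).

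3. We first check (U). By (S) and (A), $\p_z(X_t>z)=1/2$ for all $z$ and $t>0$. Let $b>0$ be the supremum of the levels $y$ such that $\p_0(X_s>y)>0$ for some $s$, and suppose that $b<\infty$. For $z<b$ and suitable $s$,
\[
0=\p_0(X_{s+t}>b)\ge\p_0(X_s>z)\,\p_z(X_t>b)\qquad\text{with }\p_0(X_s>z)>0.
\]
So $\p_z(X_t>b)=0$. Letting $z\uparrow b$ gives $\p_b(X_t>b)=0$, a contradiction.

Since $\hat\kappa=\kappa$, Theorem \ref{ladder} gives $\kappa(q)=\sqrt q$. By \eqref{bern} and the monotonicity of $\nu_t(1)$, we get $d=0$ and $\nu_t(1)=1/\sqrt{\pi t}$ for all $t>0$. Hence all of Theorem \ref{cond} applies, and $\p_x(\sigma>t)/h(x)\to1/\sqrt{\pi t}$ as $x\downarrow0$. Finally, $f_q(x)\sim h(x)\sqrt q$ as $q\downarrow0$. The estimate as $t\to\infty$ follows from the Tauberian theorems used for Corollary \ref{exponents}.
\end{proof}

\end{document}
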